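\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}_n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rc}{\rho_{\mathrm{conv}}}
\newcommand{\rs}{\rho_{\mathrm{sym}}}

\begin{document}
\title[Almost convex manifolds are almost symmetric]{Almost convex complex manifolds of finite volume are almost symmetric}
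\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local form of Frankel's theorem in which no group acts on the convex domain. Consider any Kobayashi hyperbolic manifold of finite volume. Outside a set of small relative volume, its universal cover can resemble a convex domain on a large scale only by resembling a bounded symmetric domain, and the constants do not depend on the manifold. As an application, we obtain restrictions on Chern numbers. We also prove that a unimodular random convex domain is almost surely symmetric, and that almost every geodesic ray escapes to infinity in every quotient of a non-symmetric convex domain by a discrete group. No boundary regularity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A bounded domain with many automorphisms and a reasonable boundary tends to be symmetric. The first results of this kind are those of Wong and Rosay \cite{W77,R79} for smooth boundaries and of Pinchuk \cite{P82} for piecewise smooth ones. Zimmer \cite{Z21} treated finite volume quotients of smoothly bounded domains, and compact quotients of semialgebraic domains are treated in \cite{OAI}.

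Convexity can replace smoothness: Frankel \cite{F89} proved that a convex domain with a compact quotient is symmetric. Pu and Wang \cite{PW1} showed that a convex domain in $\C^2$ with piecewise Levi flat boundary looks like the bidisk near each generic boundary point, and deduced a case of the finite volume version of Frankel's theorem. That version has since been proved in general by Kuai, Liu and Wu \cite{KLW}; see also \cite{PW2}.

These theorems need one convex domain on which a lattice acts. They say nothing about a manifold that is convex only up to a large finite scale, with a convex model that changes from point to point and may have no automorphisms. The purpose of this paper is to show that the rigidity survives in this situation. We measure resemblance to a model as Fridman \cite{Fr83} does for the ball and the polydisk.

\begin{defn}
Let $M$ be a Kobayashi hyperbolic manifold. A \emph{convex chart} is an open subset of $M$ that is biholomorphic to a convex domain. The \emph{convexity radius} $\rc(x)$ is the supremum of all $R$ such that the Kobayashi ball of radius $R$ about $x$ lies in a convex chart. The \emph{symmetry radius} $\rs(x)$ is defined in the same way, using open subsets biholomorphic to bounded symmetric domains.
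\end{defn}

Symmetric domains have convex realizations, so $\rs\leq\rc$. There is no pointwise bound in the other direction, since the convex models form an infinite-dimensional family and only finitely many of them are symmetric. Our main result gives such a bound at most points. Throughout, $\Vol$ is the Kobayashi--Eisenman volume.

\begin{thm}\label{main}
For all $n\geq1$ and $\epsilon,R>0$ there exists $R'=R'(n,\epsilon,R)$ with the following property. Let $M$ be an $n$-dimensional Kobayashi hyperbolic manifold and let $\Gamma\leq\Aut(M)$ be a discrete group such that $Y=\Gamma\backslash M$ has finite volume. Then
\[
\Vol\{x\in Y:\ \rc(x)>R'\ \text{and}\ \rs(x)<R\}\leq\epsilon\Vol(Y),
\]
where both radii are computed in $M$.
\end{thm}

There is no assumption on curvature, injectivity radius or topology, and $M$ need not be a domain. For $n=2$ the theorem says that, on most of $Y$, the only convex models that can occur are close to the ball or to the bidisk. If $M$ itself is convex, we recover the theorems of Frankel and of Kuai, Liu and Wu (see Remark \ref{recover}). The constant $R'$ comes from a compactness argument and is not effective.

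The next example shows that the theorem applies to manifolds that are not convex, and that the exceptional set cannot be removed.

\begin{ex}\label{example}
For $n\geq2$ there are compact ball quotients that contain a smooth totally geodesic divisor with an arbitrarily wide tubular neighborhood and have a cyclic cover of a fixed degree $m\geq2$ branched along it \cite{ST,GH}. Let $M$ be the universal cover of such a branched cover, with its map $\pi:M\to\B^n$. If a metric ball $B\subset\B^n$ meets at most one component of the branch locus, then each component of $\pi^{-1}(B)$ is biholomorphic to $\B^n$ or to the convex domain
\[
E_m=\{(z,w)\in\C^{n-1}\times\C:|z|^2+|w|^{2m}<1\}.
\]
Since $\pi$ does not increase distances, $\inf_M\rc\to\infty$ with the width of the tube. But $E_m$ is not symmetric, so $\rs$ stays bounded on the ramification divisor by Lemma \ref{charts}.
\end{ex}

Theorem \ref{main} has a topological counterpart. For a compact hyperbolic manifold $Y$, let $\mathbf c(Y)$ be the vector of its Chern numbers divided by $\Vol(Y)$. If $Y$ is covered by a bounded symmetric domain, then $\mathbf c(Y)$ depends only on that domain. Let $P_n$ be the convex hull of the finitely many vectors obtained in this way in dimension $n$.

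\begin{cor}\label{chern}
For all $n$ and $\epsilon>0$ there exists $R'$ such that, if $Y$ is a compact hyperbolic $n$-manifold and $\rc>R'$ on its universal cover, then $\operatorname{dist}(\mathbf c(Y),P_n)<\epsilon$. In particular, for $n=2$ one can choose $R'$ so that $c_1^2(Y)\geq(2-\epsilon)c_2(Y)$.
\end{cor}

Both results follow from a statement about Benjamini--Schramm limits \cite{BS}. Let $\X$ be the set of convex domains in $\C^n$ that contain no complex line. We call such a domain \emph{symmetric} if it is biholomorphic to a bounded symmetric domain. Let $\M$ be the space of pointed domains $(D,x)$, $D\in\X$, up to biholomorphism. As in \cite{AL,AB}, a measure on $\M$ is \emph{unimodular} if it satisfies the mass transport principle (Definition \ref{unidef}).

\begin{thm}\label{uni}
Every finite unimodular measure on $\M$ is concentrated on the symmetric domains.
\end{thm}

Our method also applies to discrete groups of infinite covolume. In Section \ref{sec5} we construct a Liouville measure $\Lambda_D$ on the extremal discs $\varphi:\D\to D$ of an arbitrary $D\in\X$.

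\begin{thm}\label{escape}
Let $D\in\X$ be non-symmetric and let $\Gamma\leq\Aut(D)$ be any discrete group. Then for $\Lambda_D$-almost every $\varphi$, the image of $\varphi(r)$ tends to infinity in $\Gamma\backslash D$ as $r\to1^-$.
\end{thm}

Thus a set of returning rays of positive measure already forces symmetry. Discreteness is needed, because non-symmetric homogeneous Siegel domains are convex.

The common source of these theorems is a rigidity property of a single disc. We call a disc \emph{extreme} if its derivative at the center is an extreme point of the Kobayashi indicatrix. We call it \emph{recurrent} if, along almost every radius, the geometry of the domain and the disc comes back arbitrarily close to the geometry seen at the center (Definition \ref{recdef}).

\begin{thm}\label{disc}
Let $D\in\X$.
\begin{enumerate}
\item The image of every recurrent extreme disc is an orbit of a subgroup of $\Aut(D)$ that is locally isomorphic to $\mathrm{SL}_2(\R)$.
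\item If the centers of the recurrent extreme discs do not form a Lebesgue null set, then $D$ is symmetric.
\end{enumerate}
\end{thm}

We use Frankel's affine rescaling \cite{F89,F91}. His proof obtains one flow of automorphisms and then relies on the lattice to analyze $\Aut(D)$. We have no lattice. Instead we show that repeated rescaling turns a recurrent extreme disc into an affine half-plane, and we produce many such discs by Poincar\'e recurrence. The perturbations by outer functions and by real multipliers that we use are classical in Hardy space extremal problems \cite{dLR}, and boundary measures of discs in unbounded convex domains appear in \cite{Zaj}. The passage from unimodularity to an invariant measure on geodesics follows the Riemannian case \cite{AB}.

Sections \ref{sec2} and \ref{sec3} collect the background and set up the spaces of marked domains. Theorem \ref{disc} is proved in Section \ref{sec4}. Section \ref{sec5} constructs the Liouville measure, and Section \ref{sec6} contains the remaining proofs.

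\section{Preliminaries}\label{sec2}

\subsection{Notations}
\begin{enumerate}
\item $\D$, $\HH$ and $\B^n$ are the unit disc, the upper half-plane and the unit ball. Manifolds are connected. In $\Aut(\D)$ we use
\[
r_\theta(\zeta)=e^{i\theta}\zeta,\qquad a_t(\zeta)=\frac{\zeta+\tanh t}{1+\zeta\tanh t}.
\]
\item $k_M$ and $K_M$ are the Kobayashi metric and distance, with $k_\D(0;1)=1$, and $B_M(x,R)$ is the open Kobayashi ball.
\item $\mu_M$ is the Kobayashi--Eisenman measure. In local coordinates its density is
\[
e_M(x)=\inf\{|\det f'(0)|^{-2}:f\in\Hol(\B^n,M),\ f(0)=x\}.
\]
\item For a convex domain $D$, let $\mathcal L(D)$ be the set of complex affine functions $\ell$ with $\im\ell>0$ on $D$. We write $\dot\ell$ for the linear part of $\ell$. By separation, $z\in D$ if and only if $\im\ell(z)>0$ for all $\ell\in\mathcal L(D)$.
\end{enumerate}

\subsection{Localization}

\begin{lemma}\label{local}
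Let $M$ be hyperbolic, let $U\supset B_M(x,R)$ be a domain in $M$, let $0<r<R$ and put $c=\coth(R-r)$. On $B_M(x,r)$ we have
\[
K_M(x,\cdot)\leq K_U(x,\cdot)\leq cK_M(x,\cdot),\qquad \mu_M\leq\mu_U\leq c^{2n}\mu_M.
\]
\end{lemma}
\begin{proof}
The left inequalities follow from $U\subset M$. A holomorphic map from $\D$ or $\B^n$ to $M$ with center in $B_M(x,r)$ sends the Euclidean ball of radius $1/c$ into $U$. This gives $k_U\leq ck_M$ and $e_U\leq c^{2n}e_M$ on $B_M(x,r)$. Finally, $K_M$ is the integrated form of $k_M$, and a path from $x$ of length less than $r$ stays in $B_M(x,r)$.
\end{proof}

\subsection{Groups of automorphisms}

If $M$ is hyperbolic, then $\Aut(M)$ is a Lie group acting properly. A discrete subgroup $\Gamma$ acts freely outside a null set, so it has a Borel fundamental domain $F$ modulo null sets, and $\Vol(\Gamma\backslash M)=\mu_M(F)$. Writing $M$ as the union of the translates of $F$, one gets
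\begin{equation}\label{swap}
\int_F\int_Mh(x,y)\,d\mu_M(y)\,d\mu_M(x)=\int_F\int_Mh(y,x)\,d\mu_M(y)\,d\mu_M(x)
\end{equation}
for every Borel function $h\geq0$ that is invariant under the diagonal action of $\Gamma$.

We recognize symmetric domains by the following theorem of Hano.

\begin{thm}[\cite{Hano}]\label{hano}
If a connected unimodular Lie group acts effectively and transitively on a bounded domain by biholomorphisms, then the domain is symmetric.
\end{thm}

\section{Space of marked convex domains}\label{sec3}

Give $\X$ the local Hausdorff topology. We use four known facts.
\begin{enumerate}
\item[(C1)] Each $D\in\X$ is biholomorphic to a bounded domain, and its closed Kobayashi balls are compact \cite{BrS}.
\item[(C2)] There is a compact set $\mathbb K_n\subset\X$ of domains containing $0$ such that every pair $x\in D\in\X$ admits a complex affine isomorphism $A$ with $AD\in\mathbb K_n$ and $Ax=0$ \cite{F91}, \cite[Theorem 2.5]{Z18}.
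\item[(C3)] If $D_k\to D$ in $\X$, then each compact subset of $D$ lies in $D_k$ for large $k$, and $K_{D_k}\to K_D$ locally uniformly \cite[Section 4]{Z16}.
\item[(C4)] If $D_k\to D$ in $\X$, then the Bergman kernels converge locally uniformly \cite{Z18}. This is needed only for Corollary \ref{chern}.
\end{enumerate}

Suppose $D_k\to D$ and $x_k\to x\in D$. Kobayashi balls are connected, so (C1) and (C3) show that, for fixed $R$ and large $k$, the balls $B_{D_k}(x_k,R)$ lie in one compact subset of $D$. Montel's theorem then gives the following normality property.
\begin{enumerate}
\item[(N)] Let $f_k$ be holomorphic maps into $D_k$, defined on open subsets of a connected manifold $Z$ that eventually contain every compact set. If $f_k(z_0)$ converges in $D$ for some $z_0$, then a subsequence converges locally uniformly to a holomorphic map $Z\to D$.
\end{enumerate}
It follows that $e_{D_k}(x_k)\to e_D(x)$. One inequality comes from (N), and the other from restricting a map $\B^n\to D$ to a slightly smaller ball.

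A \emph{marked domain} is a pair $(D,u)$, where $D\in\X$ and $u$ is a point of $D$, an ordered pair of points, or a holomorphic map $\D\to D$. Its \emph{base point} is, respectively, the point, the first point, or $u(0)$. We write $[D,u]$ for its class under biholomorphisms that respect the marking. The three sets of classes are denoted by $\M$, $\M_2$ and $\mathcal H$.

\begin{lemma}\label{transition}
Let $(D_k,u_k)\to(D,u)$ and $(\hat D_k,\hat u_k)\to(\hat D,\hat u)$. Let $F_k$ be biholomorphisms, respecting the markings, between open subsets of $D_k$ and $\hat D_k$ that contain the Kobayashi balls of radius $R_k\to\infty$ about the base points. Then a subsequence of $F_k$ converges to a biholomorphism $(D,u)\to(\hat D,\hat u)$.
\end{lemma}
\begin{proof}
Apply (N) to $F_k$ and to $F_k^{-1}$. The two limits are inverse to each other.
\end{proof}

Call $(D,u)$ \emph{normalized} if $D\in\mathbb K_n$ and the base point is $0$. Every class has a normalized representative. The normalized pointed domains form a compact metrizable space. By (N), so do the normalized discs, and the normalized triples $(D,0,y)$ with $K_D(0,y)\leq R$. Equivalence is a closed relation by Lemma \ref{transition}. With the quotient topology, $\M$ and $\mathcal H$ are therefore compact and metrizable. The space $\M_2$ is locally compact and metrizable, and $K_D(x,y)$ is a proper function on it. By (C2) and Lemma \ref{transition}, convergence is described as follows.
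\begin{enumerate}
\item[(T)] If $(D_k,u_k)\to(D,u)$, then $[D_k,u_k]\to[D,u]$. Conversely, if $[D_k,u_k]\to[D,u]$, then along a subsequence there are affine maps $A_k$ such that $(A_kD_k,A_ku_k)$ converges to a representative of $[D,u]$.
\end{enumerate}
In particular $\Aut(\D)$ acts continuously on $\mathcal H$ by precomposition. The symmetric domains are homogeneous and finite in number, so they form a finite subset $\mathcal S\subset\M$.

\begin{defn}\label{unidef}
A finite Borel measure $\nu$ on $\M$ is \emph{unimodular} if
\begin{equation}\label{mtp}
\int_\M\int_DT[D,x,y]\,d\mu_D(y)\,d\nu[D,x]=\int_\M\int_DT[D,y,x]\,d\mu_D(y)\,d\nu[D,x]
\end{equation}
for all $T\in C_c(\M_2)$.
\end{defn}

The inner integrals are continuous functions on $\M$. Both sides of \eqref{mtp} define Radon measures on $\M_2$, so the identity extends to all Borel functions $T\geq0$.

\begin{lemma}\label{charts}
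Let $M_k$ be hyperbolic $n$-manifolds and let $x_k,y_k\in M_k$ be at bounded distance. Let $U_k,V_k$ be convex charts containing $B_{M_k}(x_k,R_k)$, where $R_k\to\infty$.
\begin{enumerate}
\item The classes $[U_k,x_k,y_k]$ and $[V_k,x_k,y_k]$ stay in a compact subset of $\M_2$, and their distance tends to $0$.
\item If $[U_k,x_k]$ converges to a point of $\mathcal S$, then $\rs(x_k)\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Compactness follows from Lemma \ref{local}. The set $U_k\cap V_k$ contains $B_{U_k}(x_k,R_k)$ and $B_{V_k}(x_k,R_k)$. Hence Lemma \ref{transition} applies to the transition maps between convergent representatives.

(2) Along a subsequence, identify $(U_k,x_k)$ with pointed domains converging to a symmetric $(D,x)$. Fix $r$. For large $k$ we have $B_{M_k}(x_k,r)\subset B_{U_k}(x_k,2r)$, and these sets lie in one compact subset of $D$. By shrinking the Harish-Chandra realization, we find a domain $W\Subset D$ that contains this compact set and is biholomorphic to $D$. Then $W\subset U_k$ for large $k$, so $\rs(x_k)\geq r$. This applies to every subsequence.
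\end{proof}

\section{Geometry of recurrent discs}\label{sec4}

For $x\in D\in\X$, the indicatrix
\[
I_x=\{\varphi'(0):\varphi\in\Hol(\D,D),\ \varphi(0)=x\}
\]
is a compact convex circled neighborhood of $0$.

\begin{defn}\label{recdef}
A disc $\varphi\in\Hol(\D,D)$ is \emph{extreme} if $\varphi'(0)$ is an extreme point of $I_{\varphi(0)}$. It is \emph{recurrent} if for almost every $\theta$ there are $t_k\to+\infty$ such that
\[
[D,\varphi\circ r_\theta\circ a_{t_k}]\to[D,\varphi\circ r_\theta]\quad\text{in }\mathcal H.
\]
\end{defn}

Fix a recurrent extreme disc $\varphi$. A \emph{model} is a pair $(\Omega,f)$ with $\Omega\in\X$ and $f=F\circ\varphi\circ c$, where $F:D\to\Omega$ and $c:\HH\to\D$ are biholomorphisms. We say that the model is \emph{based at} $c(\infty)\in\partial\D$. Recurrence means that rescaling a model gives another model.

\begin{lemma}\label{rescale}
Let $(\Omega,f)$ be a model. For almost every $s\in\R$ there are $y_k\to0^+$ and affine maps $A_k$ such that the pairs
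\[
\bigl(A_k\Omega,\ \tau\mapsto A_kf(s+y_k\tau)\bigr)
\]
converge to a model based at $-c(s)$.
\end{lemma}
\begin{proof}
Suppose $c(s)=e^{i\theta}$, where $\theta$ and $t_k$ are as in Definition \ref{recdef}, and put $y_k=e^{-2t_k}$. Choose a biholomorphism $c_0:\HH\to\D$ with $c_0(0)=1$ and $c_0(\infty)=-1$. Then $a_{t_k}(c_0(\tau))=c_0(y_k\tau)$. The automorphism $\sigma=c^{-1}\circ r_\theta\circ c_0$ of $\HH$ sends $0$ to $s$. After composing $c_0$ with a dilation, we may assume that $\sigma'(0)=1$. Now
\[
f(\sigma(y_k\tau))=F\circ\varphi\circ r_\theta\circ a_{t_k}\circ c_0(\tau).
\]
By (T), affine images of these maps and of $\Omega$ subconverge to a model whose parametrization is $r_\theta\circ c_0$. Since $\sigma^{-1}(s+y_k\tau)/y_k\to\tau$ locally uniformly, replacing $\sigma(y_k\tau)$ by $s+y_k\tau$ does not change the limit.
\end{proof}

The following proposition is the main step of the paper.

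\begin{proposition}\label{linear}
There is a model in which $f$ is an affine function of $\tau$.
\end{proposition}
\begin{proof}
Choose a model $(\Omega,f)$ for which the dimension $d$ of
\[
N=\operatorname{Span}_\C\{f''(\tau):\tau\in\HH\}
\]
is as small as possible. We assume $d>0$ and contradict the extremality of $\varphi$.

For $\ell\in\mathcal L(\Omega)$, the function $\ell\circ f$ maps $\HH$ to $\HH$. The Herglotz representation gives $\alpha_\ell\geq0$ and a positive measure $m_\ell$ on $\R$ such that
\begin{equation}\label{herglotz}
\im\ell(f(\tau))=\alpha_\ell\im\tau+u_\ell(\tau),\qquad u_\ell(\tau)=\int\frac{\im\tau}{|t-\tau|^2}\,dm_\ell(t),
\end{equation}
and
\begin{equation}\label{second}
\dot\ell(f''(\tau))=2\int\frac{dm_\ell(t)}{(t-\tau)^3}.
\end{equation}
Let $\mathcal L_1$ be the set of $\ell\in\mathcal L(\Omega)$ with $\|\dot\ell|_N\|=1$. It is nonempty because $\Omega$ contains no complex line. For $s\in\R$ and $0<\epsilon\leq1$ put
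\[
w_\epsilon(s)=\inf_{\ell\in\mathcal L_1}\frac{u_\ell(s+i\epsilon)}{\epsilon}=\inf_{\ell\in\mathcal L_1}\int\frac{dm_\ell(t)}{(t-s)^2+\epsilon^2}.
\]
This function is upper semicontinuous in $s$, and it increases as $\epsilon$ decreases. Finitely many values of $f''$ span $N$, so \eqref{second} gives a positive lower bound for $\int(1+t^2)^{-1}dm_\ell$ that is uniform on $\mathcal L_1$. Hence, for some $\delta>0$,
\begin{equation}\label{lower}
w_\epsilon(s)\geq\frac{\delta}{1+s^2}.
\end{equation}

\noindent\textbf{Claim 1}: $w_\epsilon(s)\to\infty$ as $\epsilon\to0$, for almost every $s$.
\smallskip

\noindent\emph{Proof of Claim 1.} Take $s,y_k,A_k$ from Lemma \ref{rescale}, with limit model $(\hat\Omega,\hat f)$. We may assume that $y_1\leq1$ and $y_{k+1}\leq y_k/2$. Let $L_k$ be the linear part of $A_k$. The constants $C$ below do not depend on $k$ or $\ell$.

Choose $\rho>0$ with $f(s+i)+\rho\B^n\subset\Omega$. Harnack's inequality gives $\im\ell(f(s+iy))\geq y\im\ell(f(s+i))$ for $y\leq1$ and all $\ell\in\mathcal L(\Omega)$. Therefore
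\[
f(s+iy_k)+\rho y_k\B^n\subset\Omega.
\]
Applying (N) to the maps $z\mapsto A_k(f(s+iy_k)+\rho y_kz)$, we obtain $\|y_kL_k\|\leq C$.

By the minimality of $d$, there are $\tau_1,\dots,\tau_d\in\HH$ such that the vectors $\hat f''(\tau_j)$ are linearly independent. Put $b_{j,k}=y_kf''(s+y_k\tau_j)\in N$. Then $y_kL_kb_{j,k}\to\hat f''(\tau_j)$. After discarding finitely many $k$, the vectors $b_{1,k},\dots,b_{d,k}$ form a basis of $N$. If $z=\sum_j\lambda_jb_{j,k}$ is a unit vector, then
\[
\Bigl|\sum_j\lambda_jy_kL_kb_{j,k}\Bigr|=|y_kL_kz|\leq C,
\]
so the coefficients $\lambda_j$ are bounded independently of $k$ and $z$. Given $\ell\in\mathcal L_1$, choose such a $z$ with $|\dot\ell(z)|=1$. By \eqref{second},
\begin{equation}\label{onescale}
1\leq C\sum_j|\dot\ell(b_{j,k})|\leq C'\int\frac{y_k\,dm_\ell(t)}{((t-s)^2+y_k^2)^{3/2}}.
\end{equation}
Let $p\geq1$ and $\epsilon\leq y_p$, and write $r^2=(t-s)^2+\epsilon^2$. For $k\leq p$ we have $(t-s)^2+y_k^2\geq\max(r^2,y_k^2)$. Hence
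\[
\sum_{k\leq p}\frac{y_k}{((t-s)^2+y_k^2)^{3/2}}\leq\sum_{y_k\leq r}\frac{y_k}{r^3}+\sum_{y_k>r}\frac1{y_k^2}\leq\frac4{r^2}.
\]
Summing \eqref{onescale} over $k\leq p$ and taking the infimum over $\ell$ gives $p\leq4C'w_\epsilon(s)$. This proves the claim.
\medskip

\noindent\textbf{Claim 2}: There is a vector $e\in\C^n$ such that $\psi_\epsilon(\tau)=f(\tau+i\epsilon)-\epsilon e$ satisfies
\begin{equation}\label{psi}
\psi_\epsilon(\tau)-f(\tau)\in N,\qquad\im\ell(\psi_\epsilon(\tau))\geq u_\ell(\tau+i\epsilon)\quad\text{for all }\ell\in\mathcal L(\Omega).
\end{equation}

\noindent\emph{Proof of Claim 2.} The derivative $f'$ is constant modulo $N$. So for $y>1$ the vectors $e_y=(f(iy)-f(i))/(y-1)$ lie in the affine space $if'(i)+N$. By \eqref{herglotz}, $\im\dot\ell(e_y)\to\alpha_\ell$ as $y\to\infty$, for every $\ell$. The real functionals $\im\dot\ell$ span a finite-dimensional space, and a linear image of an affine space is closed. Hence there is $e\in if'(i)+N$ with $\im\dot\ell(e)=\alpha_\ell$ for all $\ell$. Then
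\[
\psi_\epsilon(\tau)-f(\tau)=\int_0^\epsilon\bigl(if'(\tau+it)-e\bigr)\,dt\in N,
\]
and $\im\ell(\psi_\epsilon(\tau))=\alpha_\ell\im\tau+u_\ell(\tau+i\epsilon)$. This proves the claim.
\medskip

So $\psi_\epsilon$ differs from $f$ by $O(\epsilon)$, while by Claim 1 it has much more room than that in the directions of $N$. We use this room to prescribe its $1$-jet at $\tau_0=c^{-1}(0)$. Fix a number
\[
Q>4\bigl(|e-if'(\tau_0)|+|f''(\tau_0)/c'(\tau_0)|\bigr).
\]
By \eqref{lower}, there is an outer function $O_\epsilon$ on $\HH$ with boundary modulus $\min(w_\epsilon,Q)$ and with $O_\epsilon(\tau_0)>0$. Claim 1 and dominated convergence show that $O_\epsilon\to Q$ locally uniformly. By Jensen's inequality, $\epsilon|O_\epsilon|$ is at most the Poisson integral of $\epsilon w_\epsilon$, which is at most $u_\ell(\cdot+i\epsilon)$ for $\ell\in\mathcal L_1$. By homogeneity,
\begin{equation}\label{room}
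\epsilon|O_\epsilon(\tau)|\,\|\dot\ell|_N\|\leq u_\ell(\tau+i\epsilon)\quad\text{for all }\ell\in\mathcal L(\Omega).
\end{equation}

The $N$-valued maps $h_\epsilon=(f-\psi_\epsilon)/(\epsilon O_\epsilon)$ converge locally uniformly to $(e-if')/Q$. Fix $\epsilon$ so small that
\[
P(\tau)=h_\epsilon(\tau_0)+c(\tau)\frac{h_\epsilon'(\tau_0)}{c'(\tau_0)}
\]
satisfies $|P|\leq1/2$ on $\HH$. For $z\in N$ with $|z|\leq1/2$, set
\[
g_z=\psi_\epsilon+\epsilon O_\epsilon\cdot(P+cz).
\]
Since $P$ and $h_\epsilon$ have the same $1$-jet at $\tau_0$,
\[
g_z(\tau_0)=f(\tau_0),\qquad g_z'(\tau_0)=f'(\tau_0)+\epsilon O_\epsilon(\tau_0)c'(\tau_0)z.
\]
By \eqref{psi} and \eqref{room}, each harmonic function $\im\ell\circ g_z$ is nonnegative. It is positive at $\tau_0$, hence everywhere. So $g_z$ maps $\HH$ into $\Omega$. Taking $\pm z$ with $z\neq0$, we see that $\varphi'(0)$ is not an extreme point. This contradiction shows that $d=0$.
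\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
(1) Let $f(\tau)=p+\tau v$ be an affine model. Then $v\neq0$, so $\varphi$ is an injective immersion. The convex domain $\Omega$ contains the real line $f(i)+\R v$, so it is invariant under translation by $\R v$. These translations act on the disc as the parabolic group fixing the point at which the model is based. Limits of affine maps are affine, so Lemma \ref{rescale} gives affine models based at almost every point of $\partial\D$.

Let $\mathfrak g_\varphi$ be the Lie algebra of complete holomorphic vector fields on $D$ that are $\varphi$-related to an element of $\mathfrak{aut}(\D)\cong\mathfrak{sl}_2(\R)$. Two parabolic fields with distinct fixed points generate $\mathfrak{aut}(\D)$, so the restriction homomorphism $\mathfrak g_\varphi\to\mathfrak{aut}(\D)$ is onto. By Levi's theorem, some subalgebra $\mathfrak s\subset\mathfrak g_\varphi$ maps isomorphically onto $\mathfrak{aut}(\D)$. This proves (1).

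(2) We first examine the stabilizer of $x=\varphi(0)$. Let $Z_{-1},Z_0,Z_1$ be the elements of $\mathfrak s\otimes\C$ that correspond to $\partial_\zeta,\zeta\partial_\zeta,\zeta^2\partial_\zeta$, viewed as holomorphic vector fields on $D$. Then $iZ_0$ and $Z_{-1}-Z_1$ belong to $\mathfrak s$. The fields $Z_0$ and $Z_1$ vanish at $x$; let $S_0$ and $S_1$ be their derivatives there. The flow of $iZ_0$ fixes $x$ and has derivative $e^{i\theta S_0}$. The stabilizer of $x$ is compact, so $S_0$ is diagonalizable with real eigenvalues.
\medskip

\noindent\textbf{Claim}: All eigenvalues of $S_0$ are positive.
\smallskip

\noindent\emph{Proof of Claim.} The Lie derivatives
\[
\mathcal D_j\sigma=\zeta^{j+1}\sigma'-dZ_j(\varphi)\sigma
\]
act on holomorphic sections $\sigma$ of $\varphi^*TD$. They satisfy
\[
[\mathcal D_{-1},\mathcal D_0]=\mathcal D_{-1},\qquad[\mathcal D_{-1},\mathcal D_1]=2\mathcal D_0,\qquad[\mathcal D_0,\mathcal D_1]=\mathcal D_1.
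\]
Trivialize $\varphi^*TD$ by the solutions of $\mathcal D_{-1}\sigma=0$. In this frame the first two relations give
\[
\mathcal D_{-1}=\partial_\zeta,\qquad\mathcal D_0=\zeta\partial_\zeta-S_0,\qquad\mathcal D_1=\zeta^2\partial_\zeta-2\zeta S_0-S_1,
\]
and the third gives $[S_0,S_1]=-S_1$. Let $\kappa$ be the least eigenvalue of $S_0$, with eigenvector $b$. As $S_1$ lowers eigenvalues by one, $S_1b=0$. Let $\sigma$ be the section that equals $b$ in our frame. Then, using local branches of the powers,
\[
\mathcal D_0(\zeta^\kappa\sigma)=0,\qquad(\mathcal D_{-1}-\mathcal D_1)\bigl((1-\zeta^2)^\kappa\sigma\bigr)=0.
\]
The flows of $iZ_0$ and $Z_{-1}-Z_1$ preserve $k_D$. So the first equation shows that $k_D(\varphi;\sigma)$ is radial, and the second, restricted to $(-1,1)$, gives
\[
k_D(\varphi(\zeta);\sigma(\zeta))=(1-|\zeta|^2)^{-\kappa}k_D(x;b).
\]
If $\kappa\leq0$, we can scale $b$ so that this is less than $1/2$ on $\D$. The Schwarz lemma gives $|\dot\ell(v)|\leq2k_D(z;v)\im\ell(z)$ for $\ell\in\mathcal L(D)$. Hence both maps $\varphi\pm\zeta\sigma$ take values in $D$. Their derivatives at $0$ are $\varphi'(0)\pm b$, which contradicts extremality. This proves the claim.
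\medskip

Let $G$ be the identity component of $\Aut(D)$, and let $\Sigma$ be the set of centers of recurrent extreme discs. By the claim, for $x\in\Sigma$ the stabilizer $G_x$ fixes no nonzero real covector at $x$.

Fix $y\in D$. The function $h(x)=K_D(x,Gy)$ is $G$-invariant and locally Lipschitz, hence differentiable almost everywhere. If $h$ is differentiable at a point $x$ outside the closed set $Gy$, then $dh_x\neq0$, because $h$ decreases at unit speed along a shortest path from $x$ to $Gy$. Since $dh_x$ is fixed by $G_x$, such a point is not in $\Sigma$. Thus $\Sigma\setminus Gy$ is null for every $y$. If $\Sigma$ is not null, any two orbits meet, and $G$ is transitive.

Let $\chi:G\to\R$ be the logarithm of the modular function, and take $x\in\Sigma$. The homomorphism $\chi$ vanishes on the compact group $G_x$. It therefore descends to a smooth $G_x$-invariant function on $D=G/G_x$, whose differential at $x$ must vanish. Hence $d\chi=0$ at the identity, and $G$ is unimodular. By (C1) and Theorem \ref{hano}, $D$ is symmetric.
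\end{proof}

\section{Liouville measure of a convex domain}\label{sec5}

The Kobayashi metric of a general convex domain is not smooth, and extremal discs are not unique. We therefore parametrize discs by covectors, for which uniqueness holds almost everywhere.

\begin{lemma}\label{unique}
If $v$ is an extreme point of $I_x$, then only one disc $\varphi\in\Hol(\D,D)$ has $\varphi(0)=x$ and $\varphi'(0)=v$.
\end{lemma}
\begin{proof}
Write two distinct such discs as $g\pm h$, where $h=b\zeta^p+\cdots$ with $b\neq0$ and $p\geq2$. For $\ell\in\mathcal L(D)$, the functions $\im\ell\circ g$ and $\im\dot\ell\circ h$ are Poisson integrals of measures $\alpha,\beta$ on $\partial\D$ with $|\beta|\leq\alpha$. The function $q=(\zeta^{1-p}+\zeta^{p-1})/2$ takes values in $[-1,1]$ on $\partial\D$, and $qh$ is holomorphic and vanishes at $0$. Comparing Fourier coefficients, we see that $\im\dot\ell\circ(qh)$ is the Poisson integral of $q\beta$. Thus $\im\ell\circ(g\pm qh)$ is nonnegative, and it is positive at $0$. So $g\pm qh$ map $\D$ into $D$, and $v\pm b/2\in I_x$. This is a contradiction.
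\end{proof}

For $\xi\in(\C^n)^*$ let
\[
H_D(x,\xi)=\max_{v\in I_x}\operatorname{Re}\xi(v).
\]
This is a norm in $\xi$, so it is differentiable at almost every $\xi$. At such a point the maximizing vector is unique, hence extreme, and it determines one extreme disc $\varphi_{x,\xi}$. Let $\lambda_{D,x}$ be the image under $\xi\mapsto\varphi_{x,\xi}$ of the measure $e_D(x)^{-1}d\xi$ on $\{H_D(x,\cdot)<1\}$. The \emph{Liouville measure} on $\Hol(\D,D)$ is
\[
\Lambda_D=\int_D\lambda_{D,x}\,d\mu_D(x).
\]
Equivalently, it is the image of the Lebesgue measure $dx\,d\xi$ on $\{H_D<1\}$. Both $\lambda_{D,x}$ and $\Lambda_D$ are natural under biholomorphisms.

\begin{lemma}\label{cont}
Let $(D_k,x_k)\to(D,x)$. Let $\Phi_k,\Phi$ be uniformly bounded Borel functions such that $\Phi_k(\varphi_k)\to\Phi(\varphi)$ whenever $\varphi_k\in\Hol(\D,D_k)$ converges to $\varphi\in\Hol(\D,D)$. Then $\int\Phi_k\,d\lambda_{D_k,x_k}\to\int\Phi\,d\lambda_{D,x}$.
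\end{lemma}
\begin{proof}
As for $e_D$, we have $H_{D_k}(x_k,\cdot)\to H_D(x,\cdot)$. So the unit balls of these norms are uniformly bounded, and their indicator functions converge almost everywhere. For almost every $\xi$, the discs $\varphi_{x_k,\xi}$ in $D_k$ and $\varphi_{x,\xi}$ in $D$ are all defined. Any limit of $\varphi_{x_k,\xi}$ maximizes $\operatorname{Re}\xi(\varphi'(0))$, so by (N) and uniqueness $\varphi_{x_k,\xi}\to\varphi_{x,\xi}$. Now apply dominated convergence.
\end{proof}

In particular, the mass of $\lambda_{D,x}$ is a continuous function on $\M$. The map $\varphi\mapsto\varphi(0)$ is proper by (N), so $\Lambda_D$ is a Radon measure.

\begin{proposition}\label{invariant}
$\Lambda_D$ is invariant under precomposition by $\Aut(\D)$.
\end{proposition}
\begin{proof}
First let $D$ be bounded and strongly convex with $C^\infty$ boundary. By Lempert's theory \cite{L81}, $k_D$ is smooth off the zero section, and every disc with $\varphi'(0)\in\partial I_{\varphi(0)}$ is isometric for the Kobayashi metric and distance.

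The indicatrices are also strongly convex. Indeed, there is $\delta>0$ such that for $z_1,z_2\in\overline D$ the ball of radius $\delta|z_1-z_2|^2$ about $(z_1+z_2)/2$ lies in $\overline D$. If $\varphi_1,\varphi_2$ are discs centered at $x$ and $b_1,b_2$ are unit vectors, then
\[
\tfrac12(\varphi_1+\varphi_2)+\delta\zeta^{-1}\langle\varphi_1-\varphi_2,b_1\rangle^2b_2
\]
is centered at $x$ and has boundary values in $\overline D$, so it maps $\D$ into $D$. Thus $I_x$ contains the ball of radius $\delta|v_1-v_2|^2$ about $(v_1+v_2)/2$ whenever $v_1,v_2\in I_x$.

So $k_D$ is a Finsler metric in the classical sense, and its geodesic flow is the Hamiltonian flow of $H_D$. This flow preserves $H_D$ and $dx\,d\xi$. The unit speed geodesic determined by $(x,\xi)$ is $t\mapsto\varphi_{x,\xi}(\tanh t)$. By Lemma \ref{unique}, the time $t$ map corresponds to $\varphi\mapsto\varphi\circ a_t$. Similarly, $\xi\mapsto e^{-i\theta}\xi$ corresponds to $\varphi\mapsto\varphi\circ r_\theta$. The maps $a_t$ and $r_\theta$ generate $\Aut(\D)$, so the proposition holds in this case.

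In general, exhaust $D$ by domains $D_j$ of this kind. By Lemma \ref{cont}, $\int\Phi\,d\Lambda_{D_j}\to\int\Phi\,d\Lambda_D$ for all $\Phi\in C_c(\Hol(\D,D))$, so invariance passes to the limit.
\end{proof}

\section{Geometry of quotients}\label{sec6}

\begin{proof}[Proof of Theorem \ref{escape}]
The measure $\Lambda_D$ descends to an $\Aut(\D)$-invariant Radon measure on $X=\Gamma\backslash\Hol(\D,D)$, and the projection $X\to\Gamma\backslash D$ is proper. Let $C_\pm$ be the set of points of $X$ whose $a_t$-orbit does not tend to infinity as $t\to\pm\infty$. We must show that $C_+$ is null.

Consider the Hopf decomposition of the flow $a_t$. On the dissipative part, almost every orbit spends a finite time in each compact set, so it tends to infinity in both directions. On the conservative part $C$, almost every point is recurrent in both directions. Hence $C_+=C=C_-$ modulo null sets.

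If $g\in\Aut(\D)$ fixes $1$, then $K_\D(r,g(r))$ is bounded for $0\leq r<1$, so $g$ preserves $C_+$. Likewise the stabilizer of $-1$ preserves $C_-$. These two stabilizers generate $\Aut(\D)$, so every rotation preserves $C$ modulo null sets. By Fubini's theorem, for almost every $\varphi\in C$ and almost every $\theta$, the point $\varphi\circ r_\theta$ is forward recurrent in $X$, and hence in $\mathcal H$. Thus almost every disc in $C$ is recurrent and extreme. The image of $\Lambda_D$ under $\varphi\mapsto\varphi(0)$ is absolutely continuous and $D$ is not symmetric, so Theorem \ref{disc}(2) shows that $C$ is null.
\end{proof}

For the next proof we use the kernel
\begin{equation}\label{kernel}
p_D(y,z)=\frac{\max(1-K_D(y,z),0)}{\int_D\max(1-K_D(y',z),0)\,d\mu_D(y')}.
\end{equation}
It belongs to $C_c(\M_2)$ and satisfies $\int_Dp_D(y,z)\,d\mu_D(y)=1$.

\begin{proof}[Proof of Theorem \ref{uni}]
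Let $\nu$ be unimodular. Define a finite measure $\lambda$ on $\mathcal H$ by
\[
\int\Phi\,d\lambda=\int_\M\int\Phi[D,\varphi]\,d\lambda_{D,x}(\varphi)\,d\nu[D,x].
\]
For $\Phi\in C(\mathcal H)$ and $g\in\Aut(\D)$ put
\[
T_g[D,x,y]=\int\Phi[D,\varphi\circ g]\,p_D\bigl(y,\varphi(g(0))\bigr)\,d\lambda_{D,x}(\varphi).
\]
This function is continuous by Lemma \ref{cont}, and it vanishes if $K_D(x,y)\geq1+K_\D(0,g(0))$. For $T=T_g$, the left side of \eqref{mtp} is $\int\Phi[D,\varphi\circ g]\,d\lambda$. The inner integral on the right side is
\[
\int\Phi[D,\varphi\circ g]\,p_D\bigl(x,\varphi(g(0))\bigr)\,d\Lambda_D(\varphi),
\]
which does not depend on $g$, by Proposition \ref{invariant}. So $\lambda$ is $\Aut(\D)$-invariant.

By Poincar\'e recurrence, $\lambda$-almost every point of $\mathcal H$ is forward recurrent for $a_t$. By rotation invariance and Fubini's theorem, $\lambda$-almost every disc is recurrent in the sense of Definition \ref{recdef}. Hence there is a $\nu$-null Borel set $\mathcal N\subset\M$ such that $x$ is the center of a recurrent extreme disc whenever $[D,x]\notin\mathcal N$.

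Apply \eqref{mtp} to $T[D,x,y]=\mathbf 1_{\mathcal N}[D,y]$. The right side is zero. So for $\nu$-almost every $[D,x]$, almost every $y\in D$ is the center of a recurrent extreme disc. By Theorem \ref{disc}(2), $D$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both radii are $\Gamma$-invariant, and each is either $1$-Lipschitz for $K_M$ or identically infinite. Suppose that the theorem fails for some $n,\epsilon,R$. Then there are $M_k$ and $\Gamma_k$, with fundamental domains $F_k$ and probability measures $\pi_k=\mu_{M_k}|_{F_k}/\mu_{M_k}(F_k)$, such that
\[
\pi_k(E_k)>\epsilon,\qquad E_k=\{\rc>k^2,\ \rs<R\}.
\]
By the pigeonhole principle we can choose $R_k\in\{k,2k,\dots,(k-1)k\}$ with
\begin{equation}\label{shell}
\pi_k\{R_k<\rc\leq R_k+k\}\leq\frac1{k-1}.
\end{equation}
Put $W_k=\{\rc>R_k\}$, so that $E_k\subset W_k$. For $x\in W_k$ choose a convex chart $U_x\supset B_{M_k}(x,R_k)$. One chart serves for a whole neighborhood of each point of $W_k$. We may therefore take $U_x$ constant on the pieces of a countable Borel partition, with $U_{\gamma x}=\gamma U_x$ for all $\gamma\in\Gamma_k$ and almost all $x$.

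Let $\nu_k$ and $\beta_k$ be the images of $\pi_k|_{W_k}$ and $\pi_k|_{E_k}$ under $x\mapsto[U_x,x]$. Along a subsequence they converge weakly to measures $\nu\geq\beta$ on $\M$, and $\beta(\M)\geq\epsilon$. By Lemma \ref{charts}(2), some open neighborhood of $\mathcal S$ misses the image of $E_k$ for all large $k$. Hence $\beta(\mathcal S)=0$ and $\nu(\M\setminus\mathcal S)\geq\epsilon$. This contradicts Theorem \ref{uni} once we prove the following.
\medskip

\noindent\textbf{Claim}: $\nu$ is unimodular.
\smallskip

\noindent\emph{Proof of Claim.} Let $0\leq T\in C_c(\M_2)$ vanish where $K_D(x,y)\geq r$. For $x\in W_k$ write $B_x=B_{M_k}(x,r)$. Since $K_{U_x}\geq K_{M_k}$, we have $T[U_x,x,y]=0$ for $y\in U_x\setminus B_x$. By Lemma \ref{local} and the compactness of $\M$, the volumes $\mu_{M_k}(B_x)$ are uniformly bounded for large $k$, and the density of $\mu_{U_x}$ with respect to $\mu_{M_k}$ tends to $1$ uniformly on $B_x$. So the left side of \eqref{mtp} for $\nu_k$ equals
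\[
\int_{W_k}\int_{B_x}T[U_x,x,y]\,d\mu_{M_k}(y)\,d\pi_k(x)+o(1).
\]
If $B_x\not\subset W_k$, then $\rc(x)\leq R_k+r$. By \eqref{shell}, we may replace $B_x$ by $B_x\cap W_k$ at a cost of $o(1)$. For $y\in B_x\cap W_k$, both $U_x$ and $U_y$ contain $B_{M_k}(x,R_k-r)$. By Lemma \ref{charts}(1), we may then replace $T[U_x,x,y]$ by $T[U_y,x,y]$ with a uniformly small error. Now \eqref{swap} turns the expression into
\[
\int_{W_k}\int_{B_x\cap W_k}T[U_x,y,x]\,d\mu_{M_k}(y)\,d\pi_k(x)+o(1).
\]
By the first two steps, applied to the transpose of $T$, this is the right side of \eqref{mtp} for $\nu_k$, up to $o(1)$. Letting $k\to\infty$ proves the claim and the theorem.
\end{proof}

\begin{rmk}\label{recover}
Suppose that $M\in\X$ has a finite volume quotient. Then $\rc\equiv\infty$, so Theorem \ref{main} gives $\rs\equiv\infty$. Apply Lemma \ref{charts}(1) with $U_k=M$ and with symmetric charts $V_k$. It shows that $[M,x]$ lies in the finite set $\mathcal S$. This is the conclusion of \cite{F89,KLW}.
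\end{rmk}

\begin{proof}[Proof of Corollary \ref{chern}]
Let $Y_k$ be compact hyperbolic $n$-manifolds whose universal covers $M_k$ satisfy $\rc>k^2$. It suffices to show that $\mathbf c(Y_k)$ has a subsequence converging to a point of $P_n$. Make the construction of the preceding proof, now with $W_k=M_k$. The measures $\nu_k$ subconverge to a unimodular probability measure $\nu$, which is concentrated on $\mathcal S$.

For a convex chart $U$, let $\nabla^U$ be the Chern connection of its Bergman metric. Let $\mathbf d[U,x]$ be the vector of densities at $x$, with respect to $\mu_U$, of the top degree monomials in its Chern forms. By (C4), $\mathbf d$ is continuous on $\M$. Hence
\[
\int\mathbf d\,d\nu_k\to\int\mathbf d\,d\nu\in P_n.
\]
It remains to compare the left side with $\mathbf c(Y_k)$.

Define $p_{M_k}$ by \eqref{kernel}, and define a $\Gamma_k$-invariant connection on $TM_k$ by
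\[
\nabla_z=\int_{M_k}p_{M_k}(y,z)\,\nabla^{U_y}_z\,d\mu_{M_k}(y).
\]
Given $x$, identify $(U_x,x)$ with a normalized domain and work on a small Euclidean ball about $0$ of fixed radius. By Lemma \ref{local}, the functions $p_{M_k}(y,\cdot)$ are uniformly Lipschitz on this ball. They vanish there unless $y$ lies in $B_{M_k}(x,2)$, a set of bounded volume. For such $y$, Lemma \ref{transition} and (C4) show that $\nabla^{U_y}-\nabla^{U_x}\to0$ in $C^1$ on the ball, uniformly in $x$ and $y$.

So $\nabla$ has Lipschitz coefficients, and at almost every $x$ its curvature differs from that of $\nabla^{U_x}$ by a uniform $o(1)$. The Chern--Weil formulas hold for Lipschitz connections, by smoothing and bounded convergence. Therefore $\mathbf c(Y_k)=\int\mathbf d\,d\nu_k+o(1)$, as required. The last assertion holds because $c_2>0$ and $c_1^2\geq2c_2$ at both vertices of $P_2$.
\end{proof}

\begin{thebibliography}{99}

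\bibitem{AB} M. Ab\'ert and I. Biringer, \emph{Unimodular measures on the space of all Riemannian manifolds}, Geom. Topol. 26 (2022); arXiv:1606.03360.

\bibitem{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007), 1454--1508.

\bibitem{BS} I. Benjamini and O. Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. 6 (2001), no. 23.

\bibitem{BrS} F. Bracci and A. Saracco, \emph{Hyperbolicity in unbounded convex domains}, Forum Math. 21 (2009), 815--825.

\bibitem{dLR} K. de Leeuw and W. Rudin, \emph{Extreme points and extremum problems in $H_1$}, Pacific J. Math. 8 (1958), 467--485.

\bibitem{F89} S. Frankel, \emph{Complex geometry of convex domains that cover varieties}, Acta Math. 163 (1989), 109--149.

\bibitem{F91} S. Frankel, \emph{Applications of affine geometry to geometric function theory in several complex variables. I}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991, 183--208.

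\bibitem{Fr83} B. L. Fridman, \emph{Biholomorphic invariants of a hyperbolic manifold and some applications}, Trans. Amer. Math. Soc. 276 (1983), 685--698.

\bibitem{GH} H. Guenancia and U. Hamenst\"adt, \emph{K\"ahler--Einstein metrics of negative curvature}, preprint, 2025.

\bibitem{Hano} J. Hano, \emph{On Kaehlerian homogeneous spaces of unimodular Lie groups}, Amer. J. Math. 79 (1957), 885--900.

\bibitem{KLW} Kuai, Liu and Wu, preprint, 2026; the result is quoted as stated in \cite{PW2}.

\bibitem{L81} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{OAI} OpenAI, \emph{Symmetry of semialgebraic bounded domains with compact quotient}, preprint, 2026.

\bibitem{P82} S. I. Pinchuk, \emph{Homogeneous domains with piecewise smooth boundaries}, Mat. Zametki 32 (1982), 729--735.

\bibitem{PW1} X. Pu and L. Wang, \emph{Geometry of bounded domains with piecewise smooth boundary}, arXiv:2604.27337.

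\bibitem{PW2} X. Pu and L. Wang, \emph{Finite volume quotients of bounded domains with piecewise smooth boundary}, arXiv:2610.19807.

\bibitem{R79} J.-P. Rosay, \emph{Sur une caract\'erisation de la boule parmi les domaines de $\C^n$ par son groupe d'automorphismes}, Ann. Inst. Fourier 29 (1979), 91--97.

\bibitem{ST} M. Stover and D. Toledo, \emph{Residual finiteness for central extensions of arithmetic lattices in $\mathrm{PU}(n,1)$}, Michigan Math. J. 72 (2022), 559--597.

\bibitem{W77} B. Wong, \emph{Characterization of the unit ball in $\C^n$ by its automorphism group}, Invent. Math. 41 (1977), 253--257.

\bibitem{Zaj} S. Zaj\c{a}c, \emph{Complex geodesics in convex tube domains}, arXiv:1303.0014.

\bibitem{Z16} A. Zimmer, \emph{Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann. 365 (2016), 1425--1498.

\bibitem{Z18} A. Zimmer, \emph{A gap theorem for the complex geometry of convex domains}, Trans. Amer. Math. Soc. 370 (2018), 7489--7509.

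\bibitem{Z21} A. Zimmer, \emph{Smoothly bounded domains covering finite volume manifolds}, J. Differential Geom. 119 (2021), 161--182.

\end{thebibliography}
\end{document}
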